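\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
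\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On blocks of Knop's categories $\T(\A,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of Knop's tensor categories $\T(\A,\delta)$. We also find exactly when all blocks are tensor products of copies of the non-semisimple block of Deligne's category $\uRep(S_t)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero. F.~Knop \cite{Kn07} attached an $F$-linear tensor category $\T(\A,\delta)$ to every subobject finite exact Mal'cev category $\A$ equipped with a degree function $\delta$. The opposite of the category of finite sets gives Deligne's category $\uRep(S_t)$ \cite{De}, and finite vector spaces give $\uRep(GL_t(\Fq))$. Finite groups, finite rings and finite modules are further examples. Knop assigns a scalar $\omega(e)$ to each surjection $e$ in $\A$, and proves that $\T(\A,\delta)$ is semisimple if and only if none of these scalars is zero.

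J.~Comes and V.~Ostrik \cite[Theorems 5.3 and 6.10]{CO} classified the blocks of $\uRep(S_t)$, showed that each nontrivial block is equivalent to one category $\ZZ$, and pointed to Knop's categories as a next case. Our aim is to treat that case, with no restriction on $\delta$. Let $v(x)$ be the number of steps in a composition series of $x$ on which $\omega$ vanishes. We prove that the blocks of $\T(\A,\delta)$ are the connected components of an explicit integer matrix, built from $v$, M\"obius functions and characters of finite groups (Theorem \ref{blocks}).

The steps of composition series fall into \emph{types}. We call $\delta$ \emph{multiplicity free} if no composition series has two vanishing steps of the same type. We prove that \emph{all blocks are tensor products of copies of $\ZZ$ if and only if $\delta$ is multiplicity free}, and in that case we find all decomposition numbers (Theorem \ref{structure}). In particular, all nontrivial blocks are equivalent to $\ZZ$ itself precisely when $v\le1$. For abelian $\A$, multiplicity freeness means that $\delta(S\to0)\neq0$ for every non-injective simple object $S$. As an application we list the blocks of $\uRep(GL_t(\Fq))$ in terms of Young diagrams. When $\delta$ is not multiplicity free we determine the blocks, but we do not present them by quivers with relations.

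As far as we know, the blocks of a non-semisimple $\T(\A,\delta)$ had been described only for $\uRep(S_t)$ and, by Mori \cite{Mo}, for wreath products. Brundan and Vargas \cite{BV} reproved the results of \cite{CO} using a triangular decomposition. Flake and Gruber \cite{FG} showed that all of Knop's categories are triangular, which gives the classification of indecomposable objects recalled in \S\ref{classif}. Multiplicities and dimensions in the semisimple case are studied in \cite{Kn22}. Entova-Aizenbud and Heidersdorf \cite{EH} classified tensor ideals through the submodules of $\Hom(\one,-)$, and we use these submodules in \S\ref{converse}. We take the idea of lifting objects from \cite{CO}. In place of the central elements used there, we compare the trace form with the forms on standard modules, which yields a sum formula in the style of Jantzen \cite{Ja}. The argument of \S\ref{onetype} is modelled on Brauer's theory of blocks of defect one, and that of \S\ref{morphisms} on reduction to codimension one as in \cite{AJS}.

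Section 2 recalls $\T(\A,\delta)$ and constructs a deformation of it. Section 3 treats indecomposable objects, their lifts and their dimensions. The blocks are determined in Section 4 and their structure is studied in Section 5. Section 6 contains examples.

\subsection{Terminology and notation conventions}
A \emph{block} is a class of indecomposable objects under the equivalence relation generated by $\Hom(X,Y)\ne0$, or the additive subcategory spanned by such a class. It is \emph{trivial} if it is equivalent to the category of finite dimensional vector spaces.

The additive category $\ZZ$ has indecomposable objects $Z_0,Z_1,\dots$. It is generated by $\alpha_i:Z_i\to Z_{i+1}$ and $\beta_i:Z_{i+1}\to Z_i$, with relations
$$\beta_0\alpha_0=0,\qquad \alpha_{i+1}\alpha_i=0,\qquad\beta_i\beta_{i+1}=0,\qquad\beta_{i+1}\alpha_{i+1}=\alpha_i\beta_i .$$
Thus $\dim\Hom(Z_i,Z_j)$ is $2$ if $i=j>0$, is $1$ if $i=j=0$ or $|i-j|=1$, and is $0$ otherwise.

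For a set $J$, let $\N^{(J)}$ be the set of finitely supported functions $J\to\Z_{\ge0}$, with unit vectors $e_\tau$. Put $e_I=\sum_{\tau\in I}e_\tau$ for finite $I\subset J$. The tensor product $\ZZ^J$ has indecomposable objects $Z_n$ for $n\in\N^{(J)}$, and
$$\Hom(Z_n,Z_m)=\bigotimes_{\tau\in J}\Hom(Z_{n_\tau},Z_{m_\tau}).$$
So $\ZZ^\varnothing$ is the trivial block. The letter $\mu$ denotes M\"obius functions.

\section{The tensor category $\T(\A,\delta)$}

\subsection{Surjections}
Throughout, $\A$ is a subobject finite exact Mal'cev category in the sense of \cite{Kn07}, and its terminal object $1$ has no proper subobject.\footnote{In general $\T(\A,\delta)$ is a finite product with one factor for each subobject $s$ of $1$. Our arguments apply to each factor, using the objects whose image in $1$ is $s$.} The groups $\Aut(x)$ are finite, and we assume that $F$ is a splitting field for them. This holds if $F$ is algebraically closed, and for every $F$ in the case of $\uRep(S_t)$.

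Let $Q(x)$ be the poset of quotients of $x$, with largest element $x$. Let $\Rel(x,y)$ be the set of subobjects of $x\times y$ which surject onto both factors. We use two standard facts, see \cite{CKP,Kn07}.
\begin{itemize}
\item $Q(x)$ is a finite modular lattice, and $z\vee z'$ is the image of $x$ in $z\times z'$.
\item (Goursat's lemma) The map $(x\onto w\twoheadleftarrow y)\mapsto x\times_wy$ is a bijection from isomorphism classes of such diagrams to $\Rel(x,y)$. In particular $z\vee z'=z\times_{z\wedge z'}z'$.
\end{itemize}
A surjection $y\to x$ is \emph{simple} if $y$ covers $x$ in $Q(y)$. The \emph{steps} of a surjection are the factors in a decomposition of it into simple surjections. The steps of an object $x$ are those of $x\to1$, and $\ell(x)$ is their number. By modularity, the base change of a simple surjection along a surjection is simple.

\subsection{Definition of $\T(\A,\delta)$}
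A degree function $\delta$ assigns an element of $F$ to each surjection. It is multiplicative, equals $1$ on identities, and is invariant under base change. For $e:y\onto x$ put
$$\omega(e)=\sum_{w\subset y,\ e(w)=x}\mu(w,y)\,\delta(w\to x),$$
where $\mu$ refers to the poset of subobjects of $y$. We also write $\omega(y/x)$ for $\omega(e)$, and $\omega(x)$ for $\omega(x/1)$.

We need only the following description of $\T=\T(\A,\delta)$, see \cite{Kn21} and \cite[Theorem 1.2]{Sn}. The function $\omega$ is a measure in the sense of Harman and Snowden \cite{HS}: it is multiplicative, it equals $1$ on isomorphisms, and for surjections $y\to x\leftarrow x'$ we have
\begin{equation}\label{measure}
\omega(y/x)=\sum_{r\in\Rel(y,x'),\ r\subset y\times_xx'}\omega(r/x').
\end{equation}
Consider the category with objects $B(x)$ for $x\in\A$ (these are Knop's $[x]^*$), in which $\Hom(B(x),B(y))$ has a basis $\{r\}$, $r\in\Rel(x,y)$, and
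\begin{equation}\label{comp}
\{s\}\circ\{r\}=\sum_W\omega(W/W_{13})\,\{W_{13}\}.
\end{equation}
Here $s\in\Rel(y,z)$, and $W$ runs over the subobjects of $x\times y\times z$ with projections $W_{12}=r$ and $W_{23}=s$. Then $\T$ is the Karoubian envelope of the additive envelope of this category, and its unit object is $\one=B(1)$.

Transposing relations gives an anti-involution $\phi\mapsto\phi^t$. The graph of $e:y\onto x$ gives $e_*:B(y)\to B(x)$, and we put $e^*=(e_*)^t$. Both operations are functorial in $e$. For surjections $f,g$ with source $y$, and for $p:x\onto w$ and $q:y\onto w$, formula \eqref{comp} gives
\begin{equation}\label{updown}
g_*f^*=\omega(y/r)\{r\}\ \text{ with }r=\im(f,g),\qquad q^*p_*=\sum_{r\subset x\times_wy}\{r\}.
\end{equation}
By Goursat's lemma the morphisms $q^*p_*$ form a second basis of $\Hom(B(x),B(y))$.

For $\phi\in\End(B(x))$, let $\tr(\phi)$ be $\omega(x)$ times the coefficient of the diagonal in the first basis. By \eqref{comp},
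\begin{equation}\label{diag}
\tr(\{r\}^t\{r'\})=\omega(r)\ \text{ if }r=r',\qquad \tr(\{r\}^t\{r'\})=0\ \text{ otherwise.}
\end{equation}
Hence $\tr(\phi\psi)=\tr(\psi\phi)$, and $\tr$ extends to $\T$.

\subsection{Types and a deformation}
\begin{definition}
A \emph{type} is a class of simple surjections under the equivalence relation generated by isomorphism and by base change along surjections. A simple surjection $e$ is \emph{vanishing} if $\omega(e)=0$. A type is \emph{singular} if it has a vanishing member.
\end{definition}

Let $F[\uu]$ be the polynomial ring with one variable $u_\tau$ for each type $\tau$. For a simple surjection $e$ of type $\tau$ put $\omega_\uu(e)=\omega(e)+u_\tau$.

\begin{lemma}\label{deform}
(1) The multiset of pairs (type of $e$, $\omega(e)$), where $e$ runs over the steps of a surjection, does not depend on the decomposition.

(2) The multiplicative extension of $\omega_\uu$ satisfies \eqref{measure}, and \eqref{comp} remains associative when $\omega$ is replaced by $\omega_\uu$.

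(3) If $e$ has singular type then $\omega(e)\in\Z$.
\end{lemma}

\begin{proof}
If $y\to x$ is simple, Goursat's lemma turns \eqref{measure} into
\begin{equation}\label{simple}
\omega(y/x)=\omega(y\times_xx'/x')+\#\{\text{surjections }x'\to y\text{ over }x\}.
\end{equation}
This gives (3).

Any two maximal chains in a modular lattice are connected by moves which replace $x<y_1<w$ with $x<y_2<w$. Here $w=y_1\times_xy_2$. If $y_1$ and $y_2$ are not isomorphic over $x$, then opposite sides of this square give the same pair, by \eqref{simple}. If they are isomorphic over $x$, then the two lower sides give the same pair, and so do the two upper sides. This proves (1).

Adding $u_\tau$ to both sides of \eqref{simple} proves \eqref{measure} for $\omega_\uu$ when $y\to x$ is simple. The general case follows by induction. Indeed, given $y\to y_1\to x$, the relations $r\subset y\times_xx'$ correspond to pairs of relations $r_1\subset y_1\times_xx'$ and $r\subset y\times_{y_1}r_1$. Finally, by \eqref{measure} and multiplicativity, both bracketings of $\{r_3\}\{r_2\}\{r_1\}$ equal $\sum_W\omega_\uu(W/W_{14})\{W_{14}\}$, summed over all $W$ with $W_{i,i+1}=r_i$.
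\end{proof}

For each commutative $F[\uu]$-algebra $k$ we thus obtain a $k$-linear category $\T_k$, in which \eqref{updown} and \eqref{diag} hold with $\omega_\uu$. We have $\T=\T_F$, where all $u_\tau$ act on $F$ by zero.

Let $\ell_\tau(x)$ be the number of steps of $x$ of type $\tau$, let $v_\tau(x)$ be the number of these which are vanishing, and put $v=\sum_\tau v_\tau$. We call $\delta$ \emph{multiplicity free} if $v_\tau(x)\le1$ for all $\tau$ and $x$. For a set $J$ of types, a surjection is \emph{$J$-pure} if the types of all its steps lie in $J$. We write $\omega_J(e)$ for the product of the values of $\omega_\uu$ on those steps of $e$ whose type lies in $J$.

\section{Indecomposable objects in $\T(\A,\delta)$}

\subsection{Classification of indecomposable objects}\label{classif}
A \emph{weight} is a pair $\lambda=(x,\pi)$, up to isomorphism, with $\pi$ an irreducible representation of $\Aut(x)$. We write $|\lambda|=x$. Let $\Lambda$ be the set of weights, and let $\varnothing$ be the weight with $|\varnothing|=1$. Write $\lambda<\nu$ if there is a non-invertible surjection $|\nu|\to|\lambda|$. Each weight has finitely many predecessors. Let $B(\lambda)$ be the image in $B(x)$ of a primitive idempotent of $F\Aut(x)$ belonging to $\pi$, where $g\in\Aut(x)$ acts by $g_*$.

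A \emph{module} is a $k$-linear functor $V$ from $\T_k$ to $k$-modules. We abbreviate $V(B(y))$ to $V(y)$. Let $\Delta(x)$ be the quotient of $\Hom(B(x),-)$ by the span of the morphisms which factor through some $B(w)$ with $\ell(w)<\ell(x)$. Then $\Delta(x)(y)$ has a basis $f^*$, $f\in\Surj(y,x)$, on which $\Aut(x)$ acts freely. Put $\Delta(\lambda)=\Delta(x)\otimes_{F\Aut(x)}\pi$. Note that \emph{the operators $q^*$ on $\Delta(\lambda)$ are injective and independent of $\uu$}.

Define a symmetric form on $\Delta(x)(y)$ by letting $\langle a,b\rangle$ be the coefficient of the identity in $a^tb\in\Delta(x)(x)=k\Aut(x)$. Then $\langle\phi a,b\rangle=\langle a,\phi^tb\rangle$. So the form is a module map $G$ from $\Delta(x)$ to the dual module $\nabla(x)$, on which morphisms act through their transposes. It induces
$$G:\Delta(\lambda)\to\nabla(\lambda)=\nabla(x)\otimes_{F\Aut(x)}\pi .$$
Using the basis $f^*$, we also view $G$ as an operator on each $\Delta(\lambda)(y)$. M\"obius inversion in \eqref{updown} shows that its matrix on $\Delta(x)(y)$ is
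\begin{equation}\label{gram}
G(f,g)=\begin{cases}\mu(z,x)\,\omega_\uu(y/r)&\text{if $r=\im(f,g)$ equals $x\times_zx$ for some }z\in Q(x),\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}[compare with \cite{FG}]\label{indec}
Let $k$ be a field. The simple modules are the $D(\lambda)=\Delta(\lambda)/\ker G$. The indecomposable objects $T(\lambda)$ of $\T_k$ are indexed by $\Lambda$, and $T(\lambda)$ occurs $\dim D(\lambda)(X)$ times in an object $X$. The object $B(\lambda)$ is the sum of $T(\lambda)$ and objects $T(\nu)$ with $\nu<\lambda$.
\end{proposition}

\begin{proof}
The module $\Delta(\lambda)$ is generated by $\Delta(\lambda)(x)=\pi$, and $\ker G$ is the largest submodule vanishing at $x$. So $D(\lambda)$ is simple, with endomorphism ring $k$. If $V$ is simple and $x$ has minimal length with $V(x)\ne0$, then $V$ is a quotient of some $\Delta(x,\pi)$. The remaining claims follow from the correspondence between simple modules and indecomposable objects in a Hom-finite Krull--Schmidt category.
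\end{proof}

\subsection{Factorization of $G$}
For a set $J$ of types, define $G_J$ by \eqref{gram} with two changes: replace $\omega_\uu$ by $\omega_J$, and allow only those $z$ for which $x\to z$ is $J$-pure. The operator $G_J$ commutes with $\Aut(x)\times\Aut(y)$, so it acts on $\Delta(\lambda)(y)$. For a single type $\tau$, the entries of $G_\tau$ lie in $F[u_\tau]$, and
\begin{equation}\label{leading}
G_\tau=u_\tau^{\ell_\tau(y)-\ell_\tau(x)}\id+(\text{terms of lower degree}).
\end{equation}
In particular $G_\tau=\id$ if $\ell_\tau(y)=\ell_\tau(x)$.

\begin{lemma}\label{factor}
The operators $G_\tau$ commute, and $G=\prod_\tau G_\tau$.
\end{lemma}

\begin{proof}
We show that $G_JG_{J'}=G_{J\cup J'}$ for disjoint $J$ and $J'$. Goursat's lemma gives:

$(*)$ If $a\to w$ is $J'$-pure and $b\to w$ is $J$-pure, then no proper subobject of $a\times_wb$ surjects onto both $a$ and $b$.

Let $z,z'\in Q(x)$, with $x\to z$ $J$-pure and $x\to z'$ $J'$-pure, and put $w=z\wedge z'$. Then $z\vee z'=x$, so $x=z\times_wz'$. Also $z\to w$ is $J'$-pure and $z'\to w$ is $J$-pure. Counting steps of each type shows that every $c\in[w,x]$ equals $(c\wedge z)\vee(c\wedge z')$. Hence $[w,x]\cong[w,z]\times[w,z']$, the pair $(z,z')$ is determined by $w$, and $\mu(w,x)=\mu(z,x)\mu(z',x)$. Conversely, suppose that $x\to w$ is $(J\cup J')$-pure and $\mu(w,x)\ne0$. Then $w$ is a meet of coatoms, and sorting these by type shows that $w$ arises from such a pair.

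Let $f,h\in\Surj(y,x)$ agree on $w$. Exactly one morphism $g:y\to x$ agrees with $f$ on $z$ and with $h$ on $z'$, and it is surjective by $(*)$. Let $a\subset z\times_wz$ and $b\subset z'\times_wz'$ be the images of $\im(f,h)$. By $(*)$,
$$\im(f,h)\cong a\times_wb,\qquad\im(f,g)\cong z\times_wb,\qquad\im(g,h)\cong a\times_wz'.$$
So $\im(f,h)=x\times_wx$ if and only if $\im(f,g)=x\times_zx$ and $\im(g,h)=x\times_{z'}x$. The map $\im(f,h)\to\im(f,g)$ is $J'$-pure, so $\omega_J(y/\im(f,g))=\omega_J(y/\im(f,h))$. The same holds for $J'$ and $\im(g,h)$. Therefore $\sum_gG_J(f,g)G_{J'}(g,h)$ has at most one nonzero term, and equals $G_{J\cup J'}(f,h)$.
\end{proof}

\subsection{Lifting objects}
From now on $O$ denotes a complete discrete valuation ring of one of two kinds. Either $O=F[[u]]$ with $u_\tau\mapsto u$ for all $\tau$, or $O$ contains $F[\uu]$. In both cases $\det G$ and $\omega_\uu(e)$ are nonzero in $O$, by Lemma \ref{factor} and \eqref{leading}. Idempotents lift, so every object over the residue field lifts to $\T_O$, uniquely up to isomorphism.

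Put $[X:\lambda]=\operatorname{rank}\Delta(\lambda)(X)$ and $[X]=\sum_\lambda[X:\lambda]\lambda$. The classes $[B(\lambda)]$ are unitriangular and independent of the coefficient ring. So $X\mapsto[X]$ identifies the split Grothendieck group of $\T_O$ with $\Z\Lambda$. The \emph{decomposition numbers} are
$$d(\lambda,\nu)=[T(\nu):\lambda],$$
where $T(\nu)$ is formed over the residue field. Equivalently, $d(\lambda,\nu)$ is the multiplicity of $D(\nu)$ in $\Delta(\lambda)$. Let $j_\lambda(X)$ be the length of the cokernel of $G:\Delta(\lambda)(X)\to\nabla(\lambda)(X)$ over $O$. We regard $j_\lambda$ as a linear function on $\Z\Lambda$.

\begin{lemma}\label{index}
The action map
$$\Gamma:\Hom(X,Y)\to\bigoplus_\lambda\Hom_k\big(\Delta(\lambda)(X),\Delta(\lambda)(Y)\big)$$
is bijective whenever all the operators $G$ are invertible over $k$. Over $O$ it is injective, and its cokernel has length $\sum_\lambda j_\lambda(X)[Y:\lambda]$.
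\end{lemma}

\begin{proof}
Take $X=B(x)$ and $Y=B(y)$. The target is $\bigoplus_w\Hom_{\Aut(w)}(\Delta(w)(x),\Delta(w)(y))$. It has a basis $\phi_{q,p}$ indexed by the diagrams $x\xrightarrow{p}w\xleftarrow{q}y$, where $\phi_{q,p}$ sends $p^*$ to $q^*$ and kills the other $\Aut(w)$-orbits. The morphism $q^*p_*$ acts on $\Delta(w)$ as $\phi_{q,p}\circ G$, and kills $\Delta(w')$ unless $w$ surjects onto $w'$. So $\Gamma$ is block triangular, and its diagonal blocks are composition with $G$. The decomposition into blocks is $\Aut(x)\times\Aut(y)$-equivariant. This proves the lemma for the objects $B(\lambda)$, and the general case follows by additivity.
\end{proof}

Comparing ranks, over the residue field we get
\begin{equation}\label{cartan}
\dim\Hom(X,Y)=\sum_\lambda[X:\lambda][Y:\lambda].
\end{equation}

\subsection{Dimensions}
\begin{proposition}\label{dim}
There are polynomials $P_\lambda\in F[\uu]$ such that in every $\T_k$,
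$$\tr(\phi)=\sum_\lambda P_\lambda\operatorname{Tr}\big(\phi\mid\Delta(\lambda)(X)\big)\qquad(\phi\in\End(X)).$$
The degree of $P_\lambda$ in $u_\tau$ is $\ell_\tau(|\lambda|)$, and $P_\varnothing=1$.
\end{proposition}

\begin{proof}
Over the fraction field of $F[\uu]$ the map $\Gamma$ is bijective, so the formula holds for some rational functions $P_\lambda$. Applying it to the identity of $B(\lambda)$, where $\lambda=(x,\pi)$, gives
$$\frac{\dim\pi}{|\Aut(x)|}\,\omega_\uu(x)=P_\lambda+\sum_{\nu<\lambda}[B(\lambda):\nu]P_\nu .$$
By induction $P_\lambda$ is a polynomial which contains the monomial $\prod_\tau u_\tau^{\ell_\tau(x)}$, and all its monomials divide this one.
\end{proof}

\section{Blocks}

\subsection{The matrix $M$}
For $g\in\Aut(x)$, let $Q(x)^g$ be the poset of $g$-stable quotients, and let $\mu_g$ be its M\"obius function. Note that $g$ acts on each $z\in Q(x)^g$.

\begin{definition}
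For $g\in\Aut(x)$ and $h\in\Aut(y)$ put
$$\Phi_{x,y}(g,h)=\sum_{z\in Q(x)^g}\ \sum_{z'\in Q(y)^h}\mu_g(z,x)\,\mu_h(z',y)\sum_{r\in\Rel(z,z')^{(g,h)}}v(r).$$
For weights $\lambda=(x,\pi)$ and $\nu=(y,\rho)$ put
$$M(\lambda,\nu)=\frac1{|\Aut(x)|\,|\Aut(y)|}\sum_{g,h}\chi_\pi(g)\,\chi_\rho(h^{-1})\,\Phi_{x,y}(g,h).$$
\end{definition}

The rest of this section proves the following theorem, which holds for every $\delta$.

\begin{theorem}\label{blocks}
The matrix $M$ is symmetric and integral, and $M(\lambda,\nu)=0$ unless $\lambda\le\nu$ or $\nu\le\lambda$. The objects $T(\lambda)$ and $T(\nu)$ lie in the same block of $\T(\A,\delta)$ if and only if there are weights $\lambda=\lambda_0,\lambda_1,\dots,\lambda_n=\nu$ with $M(\lambda_{i-1},\lambda_i)\ne0$ for all $i$.
\end{theorem}

\begin{example}
In $\uRep(S_1)$ the object $x$ is a finite set, and $v(x)$ is $1$ if $x$ has more than one element and $0$ otherwise. Let $x$ be empty and let $y$ have three elements. Then $\Phi_{x,y}$ takes the values $-2,0,1$ on permutations of order $1,2,3$. So $M(\varnothing,\nu)$ is $-1$ for $\nu=(2,1)$ and $0$ for the other Young diagrams of size three. This agrees with the block $\varnothing,(2),(2,1),\dots$ of \cite{CO}.
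\end{example}

\subsection{A sum formula}
For $X,Y\in\T_O$, let $m(X,Y)$ be the valuation of the determinant of the trace pairing $\Hom(X,Y)\times\Hom(Y,X)\to O$. By \eqref{diag} it is finite. It extends to a symmetric bilinear form $m$ on $\Z\Lambda$.

\begin{proposition}\label{sum}
We have $j_\lambda(\nu)=0$ unless $\lambda<\nu$. Moreover $m(\lambda,\lambda)=\val P_\lambda$, and $m(\lambda,\nu)=j_\lambda(\nu)+j_\nu(\lambda)$ for $\lambda\neq\nu$.
\end{proposition}

\begin{proof}
If $\lambda\not<\nu$, then $j_\lambda$ vanishes on $B(\kappa)$ for all $\kappa\le\nu$, since $G$ is the identity at $|\lambda|$. Hence $j_\lambda(\nu)=0$.

By Proposition \ref{dim}, the trace pairing extends to the targets of $\Gamma$, and there its determinant is $\pm\prod_\lambda P_\lambda^{[X:\lambda][Y:\lambda]}$. Lemma \ref{index} now gives
$$m(X,Y)=\sum_\lambda\Big(\val(P_\lambda)[X:\lambda][Y:\lambda]+j_\lambda(X)[Y:\lambda]+[X:\lambda]\,j_\lambda(Y)\Big),$$
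which is the remaining claim.
\end{proof}

\begin{corollary}\label{linear}
Up to nonzero constants, all $P_\lambda$ and all $\det G$ are products of linear polynomials $\omega_\uu(e)$ with $e$ simple.
\end{corollary}

\begin{proof}
Let $O$ be the completion of $F[\uu]$ at any other irreducible polynomial. Then $m=0$ by \eqref{diag}, so $\val P_\lambda=0$ and $j_\lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{blocks}}
Take $O=F[[u]]$, so that $\val\omega_\uu(r)=v(r)$. We first show that $m=M$.

By \eqref{diag}, the cokernel of the trace pairing for $B(x)$ and $B(y)$ is $\bigoplus_rO/u^{v(r)}$, and $\Aut(x)\times\Aut(y)$ permutes the summands. The multiplicity of $\pi^*\boxtimes\rho$ in this cokernel is $m(B(x,\pi),B(y,\rho))$. Let $\chi_\kappa^y$ be the character of $\Aut(y)$ on $\Delta(\kappa)(y)$. The multiplicity of $\rho$ in it is $[B(y,\rho):\kappa]$. Hence
\begin{equation}\label{char}
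\sum_{r\in\Rel(x,y)^{(g,h)}}v(r)=\sum_{\kappa,\kappa'}m(\kappa,\kappa')\,\chi^x_\kappa(g^{-1})\,\chi^y_{\kappa'}(h).
\end{equation}
For $\kappa=(w,\eta)$, the space $\Delta(\kappa)(y)$ is a sum of copies of $\eta$ indexed by the quotients of $y$ isomorphic to $w$. So $\chi_\kappa^y(h)$ is the sum of the values $\chi_\eta(h|_z)$ over those $z\in Q(y)^h$ which are isomorphic to $w$. M\"obius inversion of \eqref{char} over $Q(x)^g\times Q(y)^h$ therefore gives
$$\Phi_{x,y}(g,h)=\sum_{\pi,\rho}m\big((x,\pi),(y,\rho)\big)\chi_\pi(g^{-1})\chi_\rho(h).$$
Thus $m=M$. Proposition \ref{sum} now gives the first sentence of the theorem, and shows that $M(\lambda,\nu)=j_\lambda(\nu)$ for $\lambda<\nu$.

By \eqref{cartan}, the blocks are the classes generated by the relation $d(\lambda,\nu)\ne0$. Modulo $u$, the map $G$ on $\Delta(\lambda)(T(\nu))$ has rank $\dim D(\lambda)(T(\nu))$, which is $1$ for $\lambda=\nu$ and $0$ otherwise. Hence
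$$j_\lambda(T(\nu))=\sum_\kappa j_\lambda(\kappa)\,d(\kappa,\nu)$$
is nonzero if and only if $\lambda\ne\nu$ and $d(\lambda,\nu)\ne0$.

Each weight $\kappa$ is a combination of classes $[T(\nu)]$ from its own block. So $j_\lambda(\kappa)\ne0$ forces $\lambda$ and $\kappa$ to lie in one block. Conversely, suppose that $\lambda\ne\nu$ and $d(\lambda,\nu)\ne0$. Then there is $\kappa$ with $\lambda<\kappa\le\nu$, $M(\lambda,\kappa)\ne0$ and $d(\kappa,\nu)\ne0$. Induction on $\ell(|\nu|)-\ell(|\lambda|)$ gives the required chain. \qed

\section{Description of the non-semisimple blocks}

Let $J(\lambda)$ be the set of singular types $\tau$ such that $u_\tau$ does not divide $P_\lambda$.

\begin{theorem}\label{structure}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\delta$ is multiplicity free.
\item[(b)] Every block of $\T(\A,\delta)$ is equivalent to $\ZZ^J$ for some set $J$.
\item[(c)] The block containing $\one$ is equivalent to $\ZZ^J$ for some set $J$.
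\end{enumerate}
If these hold, then the block of $T(\lambda)$ is equivalent to $\ZZ^J$ with $J=J(\lambda)$. Its weights are labelled by $\N^{(J)}$ in such a way that $d(l,n)=1$ if $n-l\in\{0,1\}^J$, and $d(l,n)=0$ otherwise.
\end{theorem}

In \S\ref{onetype}--\ref{morphisms} we assume (a), and prove (b) and the last two sentences. Clearly (b) implies (c). In \S\ref{converse} we prove that (c) implies (a).

\subsection{One type at a time}\label{onetype}
Fix a type $\tau$. Let $k_\tau=F(u_\sigma:\sigma\ne\tau)$, and take $O=k_\tau[[u_\tau]]$, so that $\val\omega_\uu(r)=v_\tau(r)$. In this subsection $T(\lambda)$, $D(\lambda)$ and $d$ refer to the residue field $k_\tau$.

Let $\bar G_\tau$ be the value of $G_\tau$ at $u_\tau=0$. The other factors of $G$ are invertible over $k_\tau$, so there $\ker G=\ker\bar G_\tau$. If $\tau$ is not singular, then $m=0$ and $\bar G_\tau$ is invertible. Now let $\tau$ be singular.

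\begin{proposition}\label{rays}
The set $\{\lambda:\tau\in J(\lambda)\}$ is a disjoint union of infinite chains $\lambda^{(0)}<\lambda^{(1)}<\cdots$, called \emph{$\tau$-rays}, with the following properties.
\begin{enumerate}
\item If $\lambda$ is on no $\tau$-ray, then $j_\lambda=0$.
\item $j_{\lambda^{(i)}}(X)=\sum_{a\ge1}(-1)^{a-1}[X:\lambda^{(i+a)}]$.
\item Over $k_\tau$, the kernel of $G$ on $\Delta(\lambda^{(i)})$ is isomorphic to $D(\lambda^{(i+1)})$. Over $O$, the cokernel of $G$ is killed by $u_\tau$.
\item $P_{\lambda^{(i+1)}}\equiv-P_{\lambda^{(i)}}\pmod{u_\tau}$.
\item $D(\lambda^{(0)})(w)=0$ whenever $v_\tau(w)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v_\tau\le1$, the cokernel of every trace pairing is killed by $u_\tau$. So the rank of the pairing over $k_\tau$ is $\dim\Hom(X,Y)-m(X,Y)$.

By Proposition \ref{dim}, nilpotent endomorphisms over $k_\tau$ have trace zero. So the pairing factors through the quotient of $\T_{k_\tau}$ by its radical. Let $N$ be the set of weights $\nu$ for which the identity of $T(\nu)$ has nonzero trace in $k_\tau$. Let $\theta_\nu(X)$ be the multiplicity of $T(\nu)$ in $X$. The rank of the pairing is then $\sum_{\nu\in N}\theta_\nu(X)\theta_\nu(Y)$. Extend $\theta_\nu$ linearly to $\Z\Lambda$. By \eqref{cartan},
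\begin{equation}\label{theta}
(\lambda,\kappa)-m(\lambda,\kappa)=\sum_{\nu\in N}\theta_\nu(\lambda)\theta_\nu(\kappa),
\end{equation}
where $(\ ,\ )$ is the form on $\Z\Lambda$ for which $\Lambda$ is orthonormal.

For $\lambda=\kappa$ the left side is $1-\val P_\lambda\le1$. So the integer valued functions $\theta_\nu$, $\nu\in N$, have disjoint supports in $\Lambda$ and take the values $\pm1$ there. The supports cover exactly the weights with $\val P_\lambda=0$. Together with Proposition \ref{sum}, this gives (1). If $\lambda\ne\kappa$ lie in one support, then $m(\lambda,\kappa)\ne0$, so they are comparable. Hence the support of $\theta_\nu$ is a chain $\lambda^{(0)}<\lambda^{(1)}<\cdots$. By unitriangularity $\lambda^{(0)}=\nu$ and $\theta_\nu(\nu)=1$. Write $\theta_i=\theta_\nu(\lambda^{(i)})$ and $\lambda^{(i)}=(x_i,\pi_i)$.

If $v_\tau(w)=1$, then $\tr$ vanishes on $\End(B(w))$ over $k_\tau$, so $\theta_\nu(B(w))=0$. This is (5). It can be rewritten as
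\begin{equation}\label{torsion}
\sum_i\theta_i\frac{\dim\pi_i}{|\Aut(x_i)|}\,|\Surj(w,x_i)|=0\qquad\text{if }v_\tau(w)=1.
\end{equation}

Suppose that the chain ends at $\lambda^{(n)}$. Choose $z$ with $v_\tau(z)=1$, and put $y=z\times x_n$. Multiply \eqref{torsion} by $\mu(w,y)$ and sum over the interval $[z,y]$ of $Q(y)$. This replaces $|\Surj(w,x_i)|$ by the number of surjections $y\to x_i$ with $x_i\vee z=y$. That number is zero for $i<n$, by comparing lengths, and is positive for $i=n$. This contradiction shows that the chain is infinite.

Write $j_i=j_{\lambda^{(i)}}$. By \eqref{theta} and Proposition \ref{sum},
$$j_i(X)=-\sum_{a>i}\theta_i\theta_a[X:\lambda^{(a)}].$$
Thus $0\le j_i(T(\lambda^{(i+1)}))=-\theta_i\theta_{i+1}$. So the signs alternate, which gives (2).

It follows that $j_i(X)+j_{i+1}(X)=[X:\lambda^{(i+1)}]$. The length $j_{i+1}(X)$ is at least the dimension of $\ker G$ on $\Delta(\lambda^{(i+1)})(X)$. Therefore $j_i(X)\le\dim D(\lambda^{(i+1)})(X)$. So among indecomposable objects, $j_i$ is $1$ on $T(\lambda^{(i+1)})$ and $0$ on all others. This proves (3).

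Finally, (1) and (3) give $[T(\lambda^{(i+1)})]=\lambda^{(i+1)}+\lambda^{(i)}$. Since $\lambda^{(i+1)}\notin N$, we get (4).
\end{proof}

Define an operator $U_\tau$ on $\Z\Lambda$ by $U_\tau\lambda^{(i)}=\lambda^{(i+1)}$, and $U_\tau\lambda=0$ for $\lambda$ on no $\tau$-ray.

\begin{corollary}\label{pure}
If $\tau\in J(\lambda)$, then $J(U_\tau\lambda)=J(\lambda)$, and every surjection $|U_\tau\lambda|\to|\lambda|$ is $\tau$-pure. Moreover there is an object $z_\tau$ such that $z_\tau\to1$ is $\tau$-pure and $v_\tau(z_\tau)=1$.
\end{corollary}

\begin{proof}
By Corollary \ref{linear}, each $P_\lambda$ is a product of polynomials in one variable. By Proposition \ref{rays}(4), the factors of $P_\lambda$ and $P_{U_\tau\lambda}$ in the variable $u_\sigma$ are proportional for each $\sigma\ne\tau$. Their degrees are the numbers $\ell_\sigma$, so the first two claims follow.

Take $z_\tau=|U_\tau\varnothing|$. On $\Delta(\varnothing)(z_\tau)$ the operator $G$ is the scalar $\omega_\uu(z_\tau)$, and this vanishes in $k_\tau$ by Proposition \ref{rays}(3).
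\end{proof}

\subsection{Comparison of types}
We now show that rays of different types fit together into a grid.

\begin{lemma}\label{intertwine}
Let $\tau\in J(\lambda)$ and $\lambda'=U_\tau\lambda$. There are linear maps $d_\tau:\Delta(\lambda')(w)\to\Delta(\lambda)(w)$, defined over $F$, such that:
\begin{enumerate}
\item $d_\tau$ is a module map over $F[\uu]/(u_\tau)$;
\item its kernel is $\ker\bar G_\tau$ in $\Delta(\lambda')$, and its image is $\ker\bar G_\tau$ in $\Delta(\lambda)$;
\item $d_\tau G_\sigma=G_\sigma d_\tau$ for all $\sigma\ne\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over $k_\tau$, and put $y=|\lambda'|$. Proposition \ref{rays}(3) gives a module map $d_\tau$ satisfying (2). At $y$ it is an isomorphism between absolutely irreducible representations defined over $F$. So after rescaling it is defined over $F$ at $y$. It is then defined over $F$ everywhere, because it commutes with the operators $q^*$. This gives (1).

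Put $G'=\prod_{\sigma\ne\tau}G_\sigma$, and let $\dot G_\tau$ be the derivative of $G_\tau$ at $u_\tau=0$. The snake lemma for multiplication by $u_\tau$ gives a module map $\partial$ from the kernel of $G:\Delta(\lambda)\to\nabla(\lambda)$ to its cokernel. It is induced by $\dot G_\tau G'$, and it is bijective by Proposition \ref{rays}(3). So the cokernel is $D(\lambda')$, and there is a module map $d':\nabla(\lambda)\to\nabla(\lambda')$ with kernel $\im\bar G_\tau$. On the modules $\nabla$ the operators $q_*$ are independent of $\uu$. On $\nabla(\lambda')(w)$ the operators $q_*$ with $q\in\Surj(w,y)$ are jointly injective. So, as above, we may take $d'$ to be defined over $F$.

Every module map $\Delta(\lambda')\to\nabla(\lambda')$ is a multiple of $G$. Applying this to $d'\partial d_\tau$ gives
$$d'\dot G_\tau G'd_\tau=c\,\bar G_\tau G'\qquad\text{for some }c\in k_\tau .$$
At $y$ both copies of $G'$ are the identity, by Corollary \ref{pure}. Hence $c\in F$. By the same corollary and \eqref{leading}, at any object the two copies of $G'$ have the same leading monomial, with coefficient $\id$. Comparing its coefficients gives $d'\dot G_\tau d_\tau=c\,\bar G_\tau$. Therefore
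$$d'\dot G_\tau(G'd_\tau-d_\tau G')=0.$$
The map $G'd_\tau-d_\tau G'$ takes values in $\ker\bar G_\tau$. On this kernel $d'\dot G_\tau$ is injective, because $\partial$ is. So $G'd_\tau=d_\tau G'$. Taking leading coefficients in all variables other than $u_\sigma$ proves (3).
\end{proof}

We return to the field $F$ and to the objects $T(\lambda)$ and modules $D(\lambda)$ of $\T$ itself. For singular $\tau$, the matrix $\bar G_\tau$ is symmetric and has integer entries, by Lemma \ref{deform}(3). So these commuting operators are simultaneously diagonalizable over $\bar F$.

For a set $I$ of singular types, let $V_I(\lambda)(w)$ be the character of $\Aut(w)$ on the image of $\prod_{\sigma\in I}\bar G_\sigma$ in $\Delta(\lambda)(w)$. Extend $V_I$ linearly to $\Z\Lambda$. It is injective, by unitriangularity. We have $V_\varnothing(\lambda)=\ch\Delta(\lambda)$. If $I$ consists of all singular types, then $V_I(\lambda)=\ch D(\lambda)$. Lemma \ref{intertwine} and Proposition \ref{rays}(1) give
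\begin{equation}\label{V}
V_I=V_{I\cup\{\tau\}}\circ(1+U_\tau)\qquad(\tau\notin I).
\end{equation}

\begin{proposition}\label{grid}
The operators $U_\tau$ commute. Each block has the form
$$\Big\{U^n\lambda=\prod_\tau U_\tau^{n_\tau}\lambda\ :\ n\in\N^{(J)}\Big\},\qquad J=J(\lambda),$$
and these weights are distinct. The decomposition numbers are as in Theorem \ref{structure}.
\end{proposition}

\begin{proof}
Apply \eqref{V} to $\sigma$ and $\tau$ in both orders. The injectivity of $V_{\{\sigma,\tau\}}$ gives $U_\sigma U_\tau=U_\tau U_\sigma$. At a given object $w$ only the finitely many types occurring in $w$ matter. So \eqref{V} also gives
\begin{equation}\label{decomp}
\ch\Delta(\lambda)=\sum_{I\subset J(\lambda)\text{ finite}}\ch D(U^{e_I}\lambda).
\end{equation}

We claim that if $\sigma\ne\tau$ lie in $J(\kappa)$, and $\kappa$ is first on its $\sigma$-ray, then so is $\lambda=U_\tau\kappa$. Suppose instead that $\lambda=U_\sigma\nu$. Put $x=|\lambda|$ and $w=x\times z_\sigma$, so that $v_\sigma(w)=1$. By Proposition \ref{rays}(5) we have $V_{\{\sigma\}}(\kappa)(w)=0$, and then $V_{\{\sigma,\tau\}}(\lambda)(w)=0$ by \eqref{V}. Since $w\to x$ is $\sigma$-pure, $\bar G_\tau$ is the identity on $\Delta(\lambda)(w)$. Hence $V_{\{\sigma\}}(\lambda)(w)=0$. But $V_{\{\sigma\}}(\lambda)$ is the character of the submodule $\im d_\sigma$ of $\Delta(\nu)$. This submodule is nonzero at $x$, and therefore at $w$, since the operators $q^*$ are injective. This contradiction proves the claim.

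Let $n_\sigma(\lambda)\ge0$ be the position of $\lambda$ on its $\sigma$-ray. It is zero unless the type $\sigma$ occurs in $|\lambda|$. By the claim and commutativity, $U_\tau$ raises $n_\tau$ by one and preserves the other positions. Also $U_\tau$ is injective on the weights that it does not kill. So every weight is uniquely of the form $U^n\lambda$ with all positions of $\lambda$ equal to zero. The proposition now follows from \eqref{decomp} and \eqref{cartan}.
\end{proof}

\subsection{Morphisms in a block}\label{morphisms}
Fix a block, and identify its weights with $\N^{(J)}$. Let $R$ be the union of the rings $F[[u_\tau:\tau\in I]]$ over all finite sets $I$ of types. It is a local unique factorization domain. Each $\End(B(x))$ is defined over one of these complete subrings, so $T(n)$ lifts to an object $\tilde T(n)$ of $\T_R$. Put
$$C(n)=\{l\in\N^{(J)}:n-l\in\{0,1\}^J\}.$$
Then $\Delta(l)(\tilde T(n))$ is free of rank one for $l\in C(n)$, and is zero for all other weights.

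Suppose that $l$ and $l+e_\sigma$ lie in $C(n)$. Over $F$, the image of $d_\sigma:\Delta(l+e_\sigma)\to\Delta(l)$ has character $V_{\{\sigma\}}(l+e_\sigma)$. By \eqref{V}, it has $D(n)$ as a composition factor. So $d_\sigma$ is nonzero at $T(n)$, and hence it is an isomorphism at $\tilde T(n)$ modulo $u_\sigma$.

In particular, every composite of maps $d_\sigma$ in distinct directions is nonzero. Over $F$ we have
$$\dim\Hom(\Delta(l+e_\sigma+e_\tau),\Delta(l))\le d(l,l+e_\sigma+e_\tau)=1\qquad(\sigma\ne\tau).$$
So $d_\sigma d_\tau$ and $d_\tau d_\sigma$ differ by a scalar in $F^\times$. These scalars form a $2$-cocycle on the contractible cubical complex with vertex set $\N^{(J)}$. After rescaling, we may therefore assume that $d_\sigma d_\tau=d_\tau d_\sigma$.

By downward induction on $l\in C(n)$, choose generators $b_{l,n}$ of $\Delta(l)(\tilde T(n))$ with
$$b_{l,n}\equiv d_\sigma b_{l+e_\sigma,n}\pmod{u_\sigma}\qquad\text{whenever }l+e_\sigma\in C(n).$$
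This is possible because the values prescribed modulo $u_\sigma$ and modulo $u_\tau$ agree modulo $(u_\sigma,u_\tau)$, so they come from one power series.

Now $\Gamma$ identifies a morphism $\tilde T(n)\to\tilde T(m)$ with a function $a:C(n)\cap C(m)\to R$. We extend $a$ by zero, and then composition is pointwise multiplication. Since morphisms commute with $d_\sigma$,
\begin{equation}\label{cong}
a(l)\equiv a(l+e_\sigma)\pmod{u_\sigma}\qquad\text{if }l\in C(n)\cap C(m)\text{ and }l+e_\sigma\in C(n).
\end{equation}

Let $H(n,m)$ be the module of all functions satisfying \eqref{cong}. Taking differences in each direction shows that $H(n,m)=\bigotimes_{\sigma\in J}H_\sigma(n_\sigma,m_\sigma)$. The nonzero factors have the following bases, where $1_i$ is the indicator function of $i$:
\begin{align*}
&H_\sigma(0,0):\ 1_0, &&H_\sigma(i,i):\ 1_{i-1}+1_i,\ u_\sigma1_i\quad(i>0),\\
&H_\sigma(i,i+1):\ 1_i, &&H_\sigma(i+1,i):\ u_\sigma1_i .
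\end{align*}
So the inclusion of $H(n,m)$ in $R^{C(n)\cap C(m)}$ has determinant $\prod_\sigma u_\sigma^{a_\sigma}$, up to a unit. Here $a_\sigma$ is the number of $l\in C(n)\cap C(m)$ with $l+e_\sigma\in C(n)$.

The determinant of $\Gamma$ is the same, up to a unit. Indeed, $\Gamma$ becomes bijective on inverting the variables, by Corollary \ref{linear} and Lemma \ref{index}. The same lemma, applied to the completion of $R$ at $(u_\sigma)$, shows that the exponent of $u_\sigma$ is $\sum_{l\in C(m)}j_l(\tilde T(n))$, where $j_l$ is taken over this completion. By Proposition \ref{rays}(1),(2), this sum is $a_\sigma$ for $\sigma\in J$ and zero otherwise. Here a weight $l\notin C(n)$ contributes nothing, as $\Delta(l)(\tilde T(n))=0$. We conclude that $\Hom(\tilde T(n),\tilde T(m))=H(n,m)$.

In the factor $H_\sigma$, put $\alpha_i=1_i$ and $\beta_i=(-1)^iu_\sigma1_i$. Then
$$\alpha_{i+1}\alpha_i=\beta_i\beta_{i+1}=0,\qquad\beta_0\alpha_0=u_\sigma\id,\qquad\beta_{i+1}\alpha_{i+1}-\alpha_i\beta_i=\pm u_\sigma\id.$$
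So modulo $u_\sigma$ this factor is $\ZZ$, and the block is $\ZZ^J$. This proves that (a) implies (b), together with the last two sentences of Theorem \ref{structure}.

\subsection{The converse}\label{converse}
Now let $\delta$ be arbitrary, and identify the block of $\one$ with $\ZZ^J$. Then $\one=Z_0$, as this is the only indecomposable object with endomorphism ring $F$.

The module $\Delta(\varnothing)=\Hom(\one,-)$ is one-dimensional at each $B(y)$. It is also one-dimensional at each $Z_{e_I}$, and zero at all other indecomposable objects. So $B(y)$ has exactly one summand of the form $Z_{e_I}$, and we write $I=I(y)$. The relations of $\ZZ$ show that $\Delta(\varnothing)(y)$ lies in the submodule generated by $\Delta(\varnothing)(x)$ if and only if $I(x)\subset I(y)$.

On $\Delta(\varnothing)$, the operator $e^*$ is bijective and $e_*$ is multiplication by $\omega(e)$. So for each $\tau$ and $a$, the objects $y$ with $v_\tau(y)\ge a$ support a submodule. We obtain three facts.
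\begin{itemize}
\item If $y\onto x$, then $I(x)\subset I(y)$.
\item If $I(x)\subset I(y)$, then $v_\tau(x)\le v_\tau(y)$ for all $\tau$.
\item A simple surjection changes $I$ if and only if it is vanishing. Hence $v(y)\le|I(y)|$, and $v(y)=0$ if and only if $I(y)=\varnothing$.
\end{itemize}

Let $\lambda_I$ be the weight of $Z_{e_I}$, and put $y_I=|\lambda_I|$. Then $I(y_I)=I$, and every $y$ with $I(y)=I$ surjects onto $y_I$. For $i\in J$ the object $y_i$ has exactly one vanishing step; let $\tau(i)$ be its type. The dimensions of the Hom spaces in $\ZZ^J$, together with \eqref{cartan}, give
\begin{equation}\label{classes}
[Z_{e_i}]=\varnothing+\lambda_i,\qquad[Z_{e_i+e_j}]=\varnothing+\lambda_i+\lambda_j+\lambda_{ij}\quad(i\ne j).
\end{equation}

\begin{lemma}\label{distinct}
The types $\tau(i)$, $i\in J$, are distinct.
\end{lemma}

\begin{proof}
Suppose that $\tau(i)=\tau(j)=\tau$ with $i\ne j$.

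\emph{Step 1: the type $\tau$ contains a surjection $s\to1$.} The lift of $Z_{e_i}$ to $\T_R$ is a summand of $B(y_i)$. So the trace $1+P_{\lambda_i}$ of its identity is divisible by $\omega_\uu(y_i)$, and hence by $u_\tau$. By Corollary \ref{linear}, $P_{\lambda_i}$ involves no variable other than $u_\tau$. So $y_i\to1$ is $\tau$-pure, by Proposition \ref{dim}, and its last step is the required $s\to1$.

It follows that every simple surjection of type $\tau$ has a base change of the form $s\times\tilde w\to\tilde w$. Indeed, this property holds for a simple surjection if and only if it holds for any given base change of it.

\emph{Step 2: the object $z=y_{ij}$ has two quotients isomorphic to $y_i$, or two isomorphic to $y_j$.} By \eqref{classes}, $y_i$ and $y_j$ are proper quotients of $z$. Choose coatoms $z'\ge y_i$ and $z''\ge y_j$ of $Q(z)$, and put $w=z'\wedge z''$. No proper quotient of $z$ has $I=\{i,j\}$. So $I(z')=\{i\}$, $I(z'')=\{j\}$ and $I(w)=\varnothing$. Therefore $z'\to w$ and $z''\to w$ are vanishing of type $\tau$, and $v(z)=2$.

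By Step 1 there is $\tilde w\onto w$ such that $z'\times_w\tilde w$ and $z''\times_w\tilde w$ are isomorphic over $\tilde w$. Call this object $Y$. In $Q(Y)$ the elements $z'$ and $z''$ are distinct, since they are not isomorphic, and both cover $w$. So their join is $z'\times_wz''=z$. The element $\tilde w$ is a coatom of $Q(Y)$ lying above neither $z'$ nor $z''$. Hence $z'''=z\wedge\tilde w$ is a third element strictly between $w$ and $z$.

Since $v(z''')\ge1$, the set $I(z''')$ is $\{i\}$ or $\{j\}$. By symmetry we may assume that it is $\{i\}$. Then $z'$ and $z'''$ both surject onto $y_i$, while $z'\wedge z'''=w$ does not. So $z$ has two distinct quotients isomorphic to $y_i$.

\emph{Step 3: a contradiction.} By Step 2, \eqref{classes} and \eqref{cartan},
$$\dim\Hom(Z_{e_i},B(z))=1+\dim\Delta(\lambda_i)(z)\ge3.$$
The summand $Z_{e_i+e_j}$ of $B(z)$ contributes only $2$. So $B(z)$ has a further summand $Z_n$ with $\Hom(Z_{e_i},Z_n)\ne0$. Necessarily $n=2e_i+e_I$ for some $I$ not containing $i$.

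Suppose that $I$ contains an element $k$. The spaces of morphisms to $Z_n$ from $Z_0$, $Z_{e_i}$, $Z_{e_k}$ and $Z_{e_i+e_k}$ have dimensions $0,1,0,2$. By \eqref{classes} and \eqref{cartan}, $[Z_n:\lambda_{ik}]=1$. So $\lambda_{ik}$ is smaller than the weight of $Z_n$, and $y_{ik}$ is a proper quotient of $z$. This gives $\{i,k\}\subsetneq\{i,j\}$, which is impossible.

Hence $n=2e_i$. Some nonzero endomorphism $\gamma$ of $Z_{e_i}$ factors through $Z_n$. Lift both factors to $O=F[[u]]$, and call the composite $\tilde\gamma$. Through $\Gamma$, the endomorphism ring $E$ of the lift of $Z_{e_i}$ is a subring of $O\times O$, where the coordinates are the actions on $\Delta(\varnothing)$ and $\Delta(\lambda_i)$. Since $[Z_n:\varnothing]=0$, we have $\tilde\gamma=(0,a)$ for some $a$.

The trace $P_{\lambda_i}a$ of $\tilde\gamma$ is divisible by $\omega_\uu(z)$, and hence by $u^2$. As $P_{\lambda_i}$ is a unit by Step 1, $u^2$ divides $a$. On the other hand, the composite $B(y_i)\to\one\to B(y_i)$ gives the element $(\omega_\uu(y_i),0)$ of $E$. Since $v(y_i)=1$, it follows that $(0,u)\in E$. So $\tilde\gamma\in uE$ and $\gamma=0$, a contradiction.
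\end{proof}

For any $y$ and any $i\in I(y)$ we have $v_{\tau(i)}(y)\ge1$. By Lemma \ref{distinct},
$$|I(y)|\le\sum_{i\in I(y)}v_{\tau(i)}(y)\le v(y)\le|I(y)|.$$
So equality holds throughout, and $v_\tau(y)\le1$ for all $\tau$. This completes the proof of Theorem \ref{structure}. \qed

\begin{corollary}\label{verbatim}
All nontrivial blocks of $\T(\A,\delta)$ are equivalent to $\ZZ$ if and only if $v(x)\le1$ for all $x$.
\end{corollary}

\begin{proof}
If $v\le1$, then there is at most one singular type, since $v_\tau(x\times y)\ge\max(v_\tau(x),v_\tau(y))$. So Theorem \ref{structure} applies with $|J(\lambda)|\le1$. Conversely, if the block of $\one$ is $\ZZ^J$ with $|J|\le1$, then $v(y)\le|I(y)|\le1$ for all $y$.
\end{proof}

\section{Examples}

For $\uRep(S_t)$ there is a single type, and adding a point to a set with $n$ elements has $\omega=t-n$. So $v\le1$, and Corollary \ref{verbatim} contains \cite[Theorem 6.10]{CO}.

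\subsection{Abelian categories}
Let $\A$ be abelian. For each simple object $S$ put $t_S=\delta(S\to0)$.

\begin{corollary}\label{abelian}
Every block of $\T(\A,\delta)$ is of the form $\ZZ^J$ if and only if $t_S\ne0$ for every non-injective simple object $S$.
\end{corollary}

\begin{proof}
A simple surjection $y\to x$ with kernel $S$ splits after base change along itself. So the types correspond to the simple objects. By the definition of $\omega$, we have $\omega(y/x)=t_S-|\Hom(x,S)|$ if the surjection splits, and $\omega(y/x)=t_S$ otherwise.

Along a chain of surjections, $|\Hom(x,S)|$ is weakly increasing with $x$, and it increases strictly at each split step with kernel $S$. So $v_S\le1$ if $t_S\ne0$. If $t_S=0$, the vanishing steps of type $S$ are the non-split ones. There are none if $S$ is injective. Otherwise there is one, say $y\to x$, and then $v_S(y\oplus y)\ge2$. Now apply Theorem \ref{structure}.
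\end{proof}

\begin{example}
Let $\A$ be the category of finite $\Z/p^2$-modules, with $t=0$. Then $v(x)$ is the number of summands $\Z/p^2$ in $x$, and the block of $\one$ is not of the form $\ZZ^J$. Theorem \ref{blocks} still determines the blocks.
\end{example}

\subsection{General linear groups}
Let $\mathfrak o$ be a finite commutative local ring with residue field $\Fq$, and let $\A$ be the category of finite $\mathfrak o$-modules. There is one parameter $t$, and we write $\uRep(GL_t(\mathfrak o))$ for $\T(\A,\delta)$. If $t\ne0$ is not of the form $q^d$ with $d\in\Z_{\ge0}$, then $v=0$ and this category is semisimple.

\begin{proposition}\label{GLo}
Let $t=q^d$ with $d\in\Z_{\ge0}$. The nontrivial blocks of $\uRep(GL_t(\mathfrak o))$ are all equivalent to $\ZZ$. They are in bijection with the irreducible representations of $GL_d(\mathfrak o)$.
\end{proposition}

\begin{proof}
Here $v(x)$ is $0$ if $x$ is a quotient of $P=\mathfrak o^d$, and $1$ otherwise. So Corollary \ref{verbatim} applies.

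Define a linear map $\varphi$ from $\Z\Lambda$ to the character ring of $GL_d(\mathfrak o)$ by $\varphi[B(\lambda)]=\ch\Delta(\lambda)(P)$. The group $GL_d(\mathfrak o)$ is transitive on each nonempty set $\Surj(P,r)$. So its orbits on $\Surj(P,x)\times\Surj(P,y)$ correspond, equivariantly for $\Aut(x)\times\Aut(y)$, to the relations $r\in\Rel(x,y)$ with $v(r)=0$. By \eqref{cartan} and \eqref{diag}, this gives
$$(\lambda,\nu)-M(\lambda,\nu)=\langle\varphi\lambda,\varphi\nu\rangle .$$
Compare this with \eqref{theta}. We see that $\varphi\lambda=0$ if $\lambda$ is on no ray, and that otherwise $\varphi\lambda$ is an irreducible character up to sign. Two weights on rays give the same character if and only if they lie on the same ray. Every irreducible character $\pi$ occurs, since $\varphi[B(P,\pi)]=\pi$.
\end{proof}

For $\mathfrak o=\Fq$ we can be more explicit. Under parabolic induction, the sum of the character rings of the groups $GL_n(\Fq)$ is the tensor product of the ring of symmetric functions with a second ring \cite{Ze}. The irreducible characters are the products $s_\lambda\cdot\kappa$. Here $\lambda$ is a Young diagram, and $\kappa$ is an irreducible character of some $GL_m(\Fq)$ whose cuspidal support does not contain the trivial character of $GL_1(\Fq)$. We write $\|\kappa\|=m$, and $|\lambda|$ for the size of $\lambda$. The trivial character of $GL_k(\Fq)$ is the complete symmetric function $h_k$. So the weights are the pairs $(\lambda,\kappa)$.

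\begin{theorem}\label{GLq}
Let $t=q^d$ with $d\in\Z_{\ge0}$. The objects $T(\lambda,\kappa)$ and $T(\lambda',\kappa')$ of $\uRep(GL_t(\Fq))$ lie in the same block if and only if $\kappa=\kappa'$ and the sequences
$$(d-\|\kappa\|-|\lambda|,\ \lambda_1-1,\ \lambda_2-2,\dots)\quad\text{and}\quad(d-\|\kappa\|-|\lambda'|,\ \lambda'_1-1,\ \lambda'_2-2,\dots)$$
are rearrangements of each other.
\end{theorem}

\begin{proof}
For an irreducible character $\pi$ of $GL_n(\Fq)$, the character of $\Delta(\pi)(\Fq^{n+k})$ is $\pi\cdot h_k$. Therefore
$$[B(\pi)]=\sum_kh_k^\perp\pi\qquad\text{and}\qquad\varphi[B(\pi)]=\pi\cdot h_{d-n},$$
where $\perp$ denotes the adjoint of multiplication. The inverse of $\sum_kh_k^\perp$ is $\sum_k(-1)^ke_k^\perp$, where $e_k$ is now the elementary symmetric function. With $a=d-\|\kappa\|-|\lambda|$, this gives
$$\varphi(\lambda,\kappa)=\sum_k(-1)^kh_{a+k}\,(e_k^\perp s_\lambda)\cdot\kappa=s_{(a,\lambda_1,\lambda_2,\dots)}\cdot\kappa .$$
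The last equality is Bernstein's formula \cite[I.5, Example 29]{Mac}, with $s_{(a,\lambda_1,\dots)}$ defined by the Jacobi--Trudi determinant.

This determinant is zero if and only if the sequence $(a,\lambda_1-1,\lambda_2-2,\dots)$ has a repeated entry. In that case the block is trivial, and the set of entries determines $\lambda$. Otherwise the determinant is, up to sign, the Schur function obtained by sorting the sequence. The theorem now follows from the proof of Proposition \ref{GLo}.
\end{proof}

\end{document}
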